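\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\bG}{\bar G}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Groups of PL sphere knots with arbitrary singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A PL knot $S^{n-2}\subset S^n$ that is not locally-flat has two groups, that of its complement and that of the boundary knot surrounding its singular set, and inclusion gives a homomorphism between them. Friedman classified these data for $n\geq 6$ when the singular set is a point or, more generally, is $2$-connected. We classify them for $n\geq 7$ and arbitrary connected singular sets. For $n\geq 6$, we also determine which data occur for each connected singular set of dimension at most $n-5$ that is fixed in advance. The main new condition is that the normal closure of a meridian in the boundary knot group must have a central extension that is a direct limit of groups satisfying Kervaire's conditions.
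\end{abstract}

\section{Introduction}

Kervaire \cite{Ke} showed that a group is the group of a locally-flat knot $S^{n-2}\subset S^n$, $n\geq 5$, exactly when it is finitely presented, has $H_1\cong\Z$ and $H_2=0$, and is normally generated by one element. Friedman \cite{Fr} took up the corresponding question for PL knots with singularities. If the singular set $\Sigma$ is connected, such a knot has a knot group $\bG$, a boundary knot group $G$ coming from a neighborhood of $\Sigma$, and a homomorphism $\phi:G\to\bG$.

The main theorem of \cite{Fr}, Theorem 3.2, treats disk knots, which amounts to taking $\Sigma$ to be a point. It says that for $n\geq 6$ the only constraints are that both groups satisfy Kervaire's conditions and that $\phi$ take a normal generator to a normal generator. Friedman showed that the same conditions are necessary whenever $\Sigma$ is $2$-connected, and he realized them along $2$-connected manifolds that embed with framing \cite[Theorems 4.4 and 5.3]{Fr}. For other singular sets he found that $G$ can violate Kervaire's conditions. He gave some restrictions and some examples, but no classification, and we know of no later one. In this paper we remove the hypothesis of $2$-connectedness altogether.

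The results are arranged as follows.

In Section \ref{S: groups} we study \emph{locally Kervaire} groups, which are direct limits of groups satisfying Kervaire's conditions. We also show how to change the group of a knot without disturbing a neighborhood of the knot.

In Section \ref{S: boundary} we state the two classifications and prove that their conditions are necessary. Theorem \ref{T: main} gives algebraic conditions that characterize the triples $(G,\bG,\phi)$ of all PL knots with connected singular set, for every $n\geq 7$. Theorem \ref{T: fixed} fixes a connected polyhedron $\Sigma\subset S^{n-2}$ of dimension at most $n-5$, $n\geq 6$, and characterizes the triples of knots whose singular set is exactly $\Sigma$. Here the answer is simpler: $G$ is a semidirect product of a locally Kervaire group with $\pi_1(\Sigma)$, and the second factor commutes with a meridian and is killed by $\phi$. It follows that in these dimensions Friedman's conditions are the right ones for every simply-connected $\Sigma$ (Corollary \ref{C: sc}). In dimension $n-4$ they are not: $A_8\times\Z$ occurs with simply-connected $\Sigma$, although its second homology is nonzero.

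In Section \ref{S: realize} we construct the knots.

Several tools come from earlier work. Proposition \ref{P: plus} is a relative form of Kervaire's construction; for such generalized plus constructions see Ye \cite{Ye}. The homology equivalence in Lemma \ref{L: pullback} is basic to the work of Cappell and Shaneson \cite{CS}. The passage to locally Kervaire groups parallels the use of locally perfect groups by Hausmann and Vogel \cite{HV}. We use a theorem of Johnson and Livingston \cite{JL} on longitudes, and the link between Wirtinger presentations, central extensions, and ribbon surfaces found in Yajima \cite{Ya} and Simon \cite{Si}.

Among knots with $n\geq 6$ and connected singular set, one case remains open: $n=6$ with $\dim\Sigma=2$. There the conditions of Theorem \ref{T: main} are necessary and those of Theorem \ref{T: fixed} are sufficient. For $n=5$ the problem contains that of characterizing $2$-knot groups, for which Kervaire's conditions do not suffice \cite[\S 14.6]{Hi}. A disconnected singular set is covered once its components are joined by arcs, as is done for isolated singularities in \cite{Fr}; we do not classify the groups of the separate components.

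\section{Preliminaries and conventions}\label{S: cons}

\paragraph{Marked knots} We work in the PL category \cite{RS}. A \emph{knot} is an oriented $(n-2)$-sphere $K\subset S^n$. Its singular set, where it is not locally-flat, is a polyhedron of dimension at most $n-4$ \cite[\S 2]{Fr}. A \emph{marking} of $K$ is a nonempty compact connected polyhedron $\Sigma\subset K$ of dimension at most $n-4$ that contains the singular set. Marked knots always have $n\geq 6$.

Let $N$ be a regular neighborhood of $\Sigma$ in the pair $(S^n,K)$, and put
\[V=N\cap K,\qquad F=\bd V,\qquad U=K-\operatorname{int}V.\]
Both $F$ and $U$ are connected, since $\Sigma$ has codimension at least two in $K$. Let $C\simeq S^n-K$ be the knot exterior, and let $X\simeq N-K$ be the exterior of the boundary knot $F\subset \bd N$. Linking number with $K$ gives a homology equivalence $C\to S^1$. Framing $U$ so that its push-off has linking number zero with $K$, we get compatible maps $F\times S^1\to X$ and $U\times S^1\to C$. We write
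\[G_K=\pi_1(X),\qquad \bG_K=\pi_1(C),\qquad P_K=\pi_1(F),\]
and $\phi_K:G_K\to\bG_K$ for the map induced by inclusion. Basepoints lie on the push-off of $F$, and the factor $S^1$ is the \emph{meridian} $g\in G_K$. By general position, $G_K/\nc{g}=\pi_1(N)=\pi_1(\Sigma)$, where $\nc{\ }$ denotes normal closure.

A marked knot \emph{realizes} $(G,\bG,\phi,g)$ if its groups, homomorphism, and meridian are isomorphic to these. A knot with connected singular set is marked by that set unless we say otherwise. The \emph{local group} $L_v$ of a point $v\in\Sigma$ is the group of its link knot in $S^{n-1}$.

\paragraph{Pairs} A \emph{pair} $(A,a)$ is a group with a chosen element, and a \emph{morphism} is a homomorphism preserving the chosen elements. Groups of knots are made into pairs by their meridians. The coproduct $A\vee B$ of two pairs is the free product with the chosen elements identified.

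We call $(A,a)$ a \emph{Kervaire pair} if $A$ is finitely presented, $H_1(A)\cong\Z$, $H_2(A)=0$, and $A=\nc{a}$. By \cite[Theorem 3.1]{Fr} and its proof, the group of any PL knot in $S^m$, $m\geq 3$, is a Kervaire pair. In particular, so is each $L_v$.

\paragraph{Classical knots} We need the following case of the theorem of Johnson and Livingston \cite{JL}; see also \cite{KL}. Let $A$ be finitely generated and normally generated by $a$, with $A/A'\cong\Z$. Let $l\in A''$ commute with $a$, and suppose that the Pontryagin product of $a$ and $l$ vanishes in $H_2(A)$. Then the group of some knot in $S^3$ maps onto $A$ with the meridian going to $a$ and the preferred longitude to $l$. (Their remaining obstruction lies in a quotient of $H_3(A/A')=0$.)

For a Kervaire pair, the Wang sequence shows that $a-1$ acts injectively on $A'/A''$. So an element of $A'$ that commutes with $a$ lies in $A''$, and we obtain:

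\begin{lemma}\label{L: JL}
If $(A,a)$ is a Kervaire pair and $l\in A'$ commutes with $a$, then there is a surjective morphism from a classical knot group to $A$ that takes the preferred longitude to $l$.
\end{lemma}

\section{Knot groups}\label{S: groups}

Call a pair \emph{locally Kervaire} if it is a direct limit (filtered colimit) of Kervaire pairs. Such a pair $(E,e)$ has $H_1(E)\cong\Z$, $H_2(E)=0$, and $E=\nc{e}$.

\begin{lemma}\label{L: pairs}
\begin{enumerate}
\item A finite colimit of Kervaire pairs, formed in the category of pairs, is a Kervaire pair.
\item A pair $E$ is locally Kervaire if and only if every morphism to it from a finitely presented pair factors through a Kervaire pair.
\item If $E$ is locally Kervaire and a morphism $\hat H\to H$ is a central extension, then every morphism $E\to H$ lifts uniquely to a morphism $E\to\hat H$.
\end{enumerate}
\end{lemma}
\begin{proof}
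(1) The initial pair $(\Z,1)$ is Kervaire, so it is enough to consider pushouts. A pushout is finitely presented and is normally generated by the chosen element. It is the fundamental group of a double mapping cylinder of classifying spaces, which has $H_1\cong\Z$ and $H_2=0$ by the Mayer--Vietoris sequence. Now use Hopf's surjection from $H_2$ of a space to $H_2$ of its group.

(2) Necessity is a general property of direct limits. Conversely, (1) shows that the category of Kervaire pairs mapping to $E$ is filtered. The factorization property for $\Z*\Z$ shows that its colimit maps onto $E$. The same property for the quotient of a Kervaire pair by one relation shows that this map is injective.

(3) Let $Z$ be the kernel. Since $H^2(E;Z)=0$, there is a lift as a homomorphism. The lifts form a torsor under $\operatorname{Hom}(E,Z)\cong Z$, so exactly one preserves the chosen element.
\end{proof}

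\begin{proposition}\label{P: plus}
Let $K\subset S^m$, $m\geq 5$, be a knot with regular neighborhood $N(K)$ and exterior $C$, and let $f:\pi_1(C)\to A$ be a morphism to a Kervaire pair. There is a cobordism $W$ from $C$ to a manifold $C'$, a product along the boundary, such that $\pi_1(C')\cong\pi_1(W)=A$, the inclusion of $C$ induces $f$, and $(N(K)\times I)\cup W\cong S^m\times I$. In particular, $C'$ is the exterior of a knot with group $A$ and the same regular neighborhood as $K$.
\end{proposition}
\begin{proof}
The interior of $C$ is open in $S^m$, so it is a smooth spin manifold. Attach finitely many $1$- and $2$-handles to $C\times I$ along $\operatorname{int}C\times 1$ to get a spin cobordism $W_2$ with fundamental group $A$ that induces $f$. Since $f$ is an isomorphism on $H_1$ and $H_2(C)=0$, we have $H_1(W_2,C)=0$ and $H_2(W_2)\cong H_2(W_2,C)$. This last group is free, and it consists of spherical classes because $H_2(A)=0$.

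The dual handles have index at least $m-1\geq 4$. So a basis is represented by disjoint embedded $2$-spheres in the upper boundary of $W_2$. Their normal bundles are trivial because $w_2=0$. Attach $3$-handles along them to get $W$. Then $H_*(W,C)=0$ and $\pi_1(W)=A$. All dual handles have index at least $m-2\geq 3$, so $\pi_1(C')\cong A$.

The manifold $(N(K)\times I)\cup W$ is $S^m\times I$ with these handles attached. Its fundamental group is $A/\nc{a}=1$. Its upper boundary is also simply-connected, by the same bound on the indices. It is therefore an $h$-cobordism of dimension at least $6$, and hence a product.
\end{proof}

The next lemma reduces a locally Kervaire group to finitely many Kervaire pairs. Fix a finitely presented group $P$ with a finite family of generators $\mc T$. For $1\leq j\leq m$, where $m\geq 0$, fix an element $\lambda_j\in P$, a Kervaire pair $B_j$, and an element $l_j\in B_j$ that commutes with the chosen element.

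A \emph{diagram} $\mc D$ consists of a Kervaire pair $(A,a)$, morphisms $\kappa_j:B_j\to A$, and, for each $t\in\mc T$, a Kervaire pair $A_t$ with two morphisms $\alpha_t,\beta_t:A_t\to A$. Its group $G(\mc D)$ is the quotient of $A*P$ by the relations
\[t\alpha_t(x)t^{-1}=\beta_t(x)\quad (t\in\mc T,\ x\in A_t),\qquad \lambda_j=\kappa_j(l_j)\quad(1\leq j\leq m).\]
Note that $P$ commutes with $a$ in $G(\mc D)$.

\begin{lemma}\label{L: diagram}
Let $P$ act on a locally Kervaire pair $(E,e)$, and let $B_j\to E$ be morphisms taking $l_j$ to $\ell_j$. Suppose that $G=(E\rtimes P)/\nc{\ell_j^{-1}\lambda_j}$ is finitely presented. Then there are a diagram $\mc D$ and an isomorphism $G(\mc D)\to G$ that takes $a$ to the image of $e$ and agrees with the given maps on $P$ and on each $B_j$.
\end{lemma}
\begin{proof}
We write ${}^px$ for the action. The group $G$ is generated by $E$ and $P$, subject to $txt^{-1}={}^tx$ and $\lambda_j=\ell_j$. It is thus the direct limit of the groups of diagrams that map compatibly to $E$. Indeed, given finitely many of these relations, choose Kervaire pairs $A_t\to E$ containing the relevant elements $x$. Then choose a Kervaire pair $A\to E$ that receives the $B_j$, the $A_t$, and their translates by $t$, and that satisfies any given finite set of relations of $E$.

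Since $G$ is finitely presented, there is a diagram $\mc D$ for which the map $G_1=G(\mc D)\to G$, $x\mapsto\bar x$, has a section $s$. Going further along the system, we may assume that $s(\bar x)=x$ for $x\in P$ and for $x=a$. Then
\begin{equation}\label{E: retract}
G=G_1/\nc{x^{-1}s(\bar x):x\in A}.
\end{equation}
We will choose a new diagram for $G_1$ in which these extra relations can be imposed inside a single Kervaire pair.

Put $k_j=\kappa_j(l_j)$. Take a copy ${}^pA$ of $A$ for each $p\in P$, with ${}^1A=A$. Let $E_1$ be the quotient of $\bigvee_{p}{}^pA$ by all $P$-translates of the relations
\[{}^t\alpha_t(x)=\beta_t(x)\quad(x\in A_t),\qquad {}^{\lambda_j}y=k_jyk_j^{-1}\quad(y\in{}^qA,\ q\in P).\]
Then $G_1=(E_1\rtimes P)/\nc{k_j^{-1}\lambda_j}$. The elements $k_j^{-1}\lambda_j$ centralize $E_1$, and so does their normal closure. Hence $E_1$ is a central extension of the normal closure of $a$ in $G_1$.

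Each family of relations above equates two morphisms out of a Kervaire pair; for the second family this uses that $k_j$ commutes with $a$. By Lemma \ref{L: pairs}(1), $E_1$ is a direct limit of Kervaire pairs, each a quotient of $\bigvee_{p\in \mc S}{}^pA$ for a ball $\mc S\subset P$ in the word metric. By Lemma \ref{L: pairs}(3), the morphism $x\mapsto s(\bar x)$ on $A$ lifts to $E_1$. The lift factors through a morphism $\sigma:A\to A^*$ to one of these quotients. Let $c_p:A\to A^*$, $p\in\mc S$, be the natural maps. Their images generate $A^*$.

Define a diagram $\mc D^*$ on $A^*$ as follows. Replace $\kappa_j$ by $c_1\kappa_j$. Replace $A_t$ by its coproduct with one copy of $A$ for each $p$ such that $p,tp\in\mc S$. Map this coproduct to $A^*$ by $(c_1\alpha_t,c_p)$ and by $(c_1\beta_t,c_{tp})$.

In $G(\mc D^*)$ we have $c_p(x)=pc_1(x)p^{-1}$ for all $p\in\mc S$, since $\mc S$ is a ball. So $c_1$ induces a surjection $G_1\to G(\mc D^*)$. The map $A^*\to E_1\to G_1$ induces a left inverse, and therefore $G(\mc D^*)\cong G_1$. Finally, replace $A^*$ by the coequalizer of $c_1$ and $\sigma$, which is a Kervaire pair. This imposes exactly the relations in \eqref{E: retract}.
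\end{proof}

\section{Boundary knot groups}\label{S: boundary}

In both theorems, $\phi:G\to\bG$ is a homomorphism of finitely presented groups, $g\in G$, and $H=\nc{g}$ is the normal closure of $g$ in $G$.

\begin{theorem}\label{T: main}
Let $n\geq 7$. There is a PL knot in $S^n$ with nonempty connected singular set that realizes $(G,\bG,\phi,g)$ if and only if the following hold.
\begin{enumerate}
\item $(\bG,\phi(g))$ is a Kervaire pair.
\item There is a central extension $\theta:(E,e)\to(H,g)$ with $(E,e)$ locally Kervaire.
\item There is a commutative square of finitely presented groups
\[\begin{CD}P@>\rho>>G\\ @V\iota VV @VV\phi V\\ Q@>\psi>>\bG\end{CD}\]
in which $\rho(P)$ centralizes $g$, and $\psi(Q)$ lies in $[\bG,\bG]$ and centralizes $\phi(g)$, such that
\begin{enumerate}
\item $G=H\rho(P)$, and $\theta^{-1}(\rho(P))$ centralizes $e$;
\item $Q$ is the normal closure of $\iota(\rho^{-1}(H))$;
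\item the map $H_i(P\times\Z)\to H_i(G)\oplus H_i(Q)$, induced by $(p,k)\mapsto\rho(p)g^k$ and $(p,k)\mapsto\iota(p)$, is bijective for $i=1$ and surjective for $i=2$.
\end{enumerate}
\end{enumerate}
These conditions are necessary for every marked knot with $n\geq 6$.
\end{theorem}

By Lemma \ref{L: pairs}(3), the extension $E$ is unique if it exists.

\begin{theorem}\label{T: fixed}
Let $n\geq 6$, and let $\Sigma\subset S^{n-2}$ be a nonempty compact connected polyhedron of dimension at most $n-5$. There is a PL embedding $S^{n-2}\hookrightarrow S^n$ with singular set exactly $\Sigma$ that realizes $(G,\bG,\phi,g)$ if and only if the following hold.
\begin{enumerate}
\item $(\bG,\phi(g))$ is a Kervaire pair.
\item $(H,g)$ is locally Kervaire.
\item $G=H\rtimes\pi$ for a subgroup $\pi\cong\pi_1(\Sigma)$ that centralizes $g$ and lies in the kernel of $\phi$.
\end{enumerate}
These conditions are also sufficient when $\dim\Sigma=n-4$.
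\end{theorem}

We prove necessity here and sufficiency in Section \ref{S: realize}.

Triangulate a marked knot so that $K$ and $\Sigma$ are full subcomplexes. Let $C^*$ be the subcomplex spanned by the vertices outside $K$. For a simplex $\sigma$ of $\Sigma$, put $C_\sigma=C^*\cap\operatorname{Lk}(\sigma)$. This is a deformation retract of the complement of the link knot of $\sigma$, which lies in a sphere of dimension at least $3$. So $C_\sigma$ is a homology circle whose group is normally generated by a meridian. If $\sigma<\tau$, the inclusion $C_\tau\subset C_\sigma$ takes meridians to meridians. Define
\[X^*=\bigcup_{\sigma\subset\Sigma}\sigma\times C_\sigma\ \subset\ \Sigma\times C^*,\]
with projection $p:X^*\to\Sigma$.

Let $O$ be the open star of $\Sigma$. A point of $O-K$ has positive barycentric weight on both $\Sigma$ and $C^*$. Shrinking its remaining weight to zero and making these two weights equal retracts $O-K$ onto a copy of $X^*$. Thus $p$ is a model for the inclusion $N-K\to N$.

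\begin{lemma}\label{L: pullback}
Let $f:T\to\Sigma$ be a PL map from a finite connected complex, and let $X_f=\{(t,x)\in T\times X^*:f(t)=p(x)\}$. Projection and linking number give a homology equivalence $X_f\to T\times S^1$. If $T$ is contractible, then $\pi_1(X_f)$, with a meridian in any fiber, is a Kervaire pair.
\end{lemma}
\begin{proof}
Subdivide $T$ so that each open simplex $\tau$ maps into an open simplex $\sigma(\tau)$. Then $X_f$ is built by attaching the spaces $\tau\times C_{\sigma(\tau)}$ along $\bd\tau\times C_{\sigma(\tau)}$. The first statement follows by induction and the Mayer--Vietoris sequence.

The fibers are connected, so by van Kampen's theorem their groups normally generate the kernel of $\pi_1(X_f)\to\pi_1(T)$. Each fiber group is normally generated by a meridian. These meridians are all conjugate because $T$ is connected. If $T$ is contractible, $X_f$ is therefore a finite homology circle whose group is normally generated by a meridian.
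\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T: main}]
Condition (1) was recalled in Section \ref{S: cons}.

For (2), let $Y$ be the homotopy fiber of $p$ over a vertex $v$. Let $E=\pi_1(Y)$, and let $e$ be the class of a meridian in the actual fiber $C_v\subset Y$. In the exact sequence
\begin{equation}\label{E: fiber}
\pi_2(X)\to\pi_2(N)\to E\xrightarrow{\ \theta\ }G\to\pi_1(N)\to 1,
\end{equation}
the image of $\pi_2(N)$ is central in $E$, and the image of $\theta$ is $H$.

Let $(B,b)\to(E,e)$ be a morphism with $B$ finitely presented. Choose a finite complex $\Omega$ with group $B$ that contains an embedded circle $\beta$ representing $b$. Realize the morphism by a map $\Omega\to Y$ that sends $\beta$ around the meridian in $C_v$. This map consists of a map $u:\Omega\to X^*$ and an extension $f:c\Omega\to\Sigma$ of $pu$ to the cone, with $f(c\beta)=v$. After a homotopy, both are PL.

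The map $\Omega\to Y$ now factors through $X_f$. The first factor is $\omega\mapsto(\omega,u(\omega))$. The second sends $(t,x)$ to $x$ together with the image under $f$ of the cone line from $t$. Since $X_f$ contains $c\beta\times C_v$, the loop $\beta$ goes to the class of the meridian in the fiber over the basepoint. By Lemmas \ref{L: pullback} and \ref{L: pairs}(2), $(E,e)$ is locally Kervaire.

For (3), take $P=\pi_1(F)$ and $Q=\pi_1(U)$, with $\rho$ and $\psi$ given by the push-offs. The map $P\to\pi_1(V)=G/H$ is onto by general position. Regard $Y$ as the homotopy fiber of $N-K\to N$, so that $e$ is a meridian together with its meridian disk. Suppose that a loop $\lambda\subset F$ represents an element of $\rho^{-1}(H)$. The torus $\lambda\times S^1\subset X$ is contracted in $N$ by first shrinking the meridians and then contracting $\lambda$. So it lifts to $Y$, and one lift of $\rho(\lambda)$ commutes with $e$. Since $\ker\theta$ is central, all lifts do. This proves (a).

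Condition (b) is van Kampen's theorem for the simply-connected space $K=V\cup_FU$.

For (c), note that $H_i(F)\to H_i(V)\oplus H_i(U)$ is bijective for $i=1$ and onto for $i=2$, because $H_1(K)=H_2(K)=0$. Lemma \ref{L: pullback}, with $f$ the identity, identifies $H_*(X)$ with $H_*(V\times S^1)$ compatibly with the maps from $F\times S^1$. So $H_i(F\times S^1)\to H_i(X)\oplus H_i(U)$ is bijective for $i=1$ and onto for $i=2$. Hopf's surjections give the same for the groups.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T: fixed}]
Now $\Sigma$ has codimension at least $3$ in $K$. So $U$ is simply-connected and $(V,F)$ is $2$-connected. It follows that $\pi=\rho(P)$ maps isomorphically onto $G/H$ and that $\phi(\pi)=1$. It also follows that $\pi_2(F)$, and hence $\pi_2(X)$, maps onto $\pi_2(N)$. By \eqref{E: fiber}, $E\cong H$.
\end{proof}

\begin{corollary}\label{C: sc}
Let $n\geq 6$, and let $\Sigma\subset S^{n-2}$ be a nonempty compact polyhedron that is either simply-connected of dimension at most $n-5$ or $2$-connected of dimension at most $n-4$. Then $(G,\bG,\phi,g)$ is realized with singular set $\Sigma$ if and only if $(G,g)$ and $(\bG,\phi(g))$ are Kervaire pairs.
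\end{corollary}
\begin{proof}
In either case \eqref{E: fiber} gives $E\cong H=G$, and a finitely presented locally Kervaire pair is Kervaire. The converse follows from Theorem \ref{T: fixed}.
\end{proof}

In the following examples $\bG=\Z$.

\begin{example}
Condition (2) is stronger than its homological consequences. Let
\[G=\langle g,x,t\mid tg=gt,\ x=(txt^{-1})g(txt^{-1})^{-1}\rangle,\]
with $\phi(g)=\phi(x)=1$ and $\phi(t)=0$. Then $G=H\rtimes\langle t\rangle$, where
\[H=\langle g,x_i\ (i\in\Z)\mid x_i=x_{i+1}gx_{i+1}^{-1}\rangle\]
is an ascending union of free groups of rank two. The group $H$ is normally generated by $g$, with $H_1(H)\cong\Z$ and $H_2(H)=0$. But the image of any Kervaire pair in $H$ is free with cyclic abelianization, so it equals $\langle g\rangle$. Hence (2) fails, and no marked knot realizes these data.
\end{example}

\begin{example}
The dimension bound in Theorem \ref{T: fixed} is needed for necessity. Let $G=A_8\times\Z$, let $g=((1\,2\,3),1)$, and let $\phi$ be the projection. Then $H=G$. Take $E=2.A_8\times\Z$, where $2.A_8$ is the universal central extension; this gives a Kervaire pair. Take $Q=1$, and let $P=A_5$ permute the last five letters.

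Commutation of lifts with $e$ defines a homomorphism $P\to\Z/2$, which is trivial since $P$ is perfect. The map $H_2(A_5)\to H_2(A_8)\cong\Z/2$ is onto, since a product of two disjoint transpositions lifts to an element of order $4$. So (3) holds. For each $n\geq 7$, there is thus a knot with simply-connected singular set whose boundary knot group has $H_2(G)\cong\Z/2$.
\end{example}

\begin{example}
Condition (3) does not follow from the others. Let $G=A_5\times\Z$, let $g=(x,1)$ with $x\neq 1$, and let $\phi$ be the projection. Then (1) and (2) hold, with $E=SL(2,5)\times\Z$. Centralizers of noncentral elements of $SL(2,5)$ are cyclic. So (3a) forces the composite $P\times\Z\to G\to A_5$ to have cyclic image. This contradicts (3c), because $H_2(G)$ maps onto $H_2(A_5)\cong\Z/2$.
\end{example}

\section{Realizing the group pairs}\label{S: realize}

A \emph{modification} of a marked knot $(K,\Sigma)$ is a new embedding $K'$ of the same sphere, with the same marking, together with a morphism $G_K\to G_{K'}$. We require that this morphism respect the maps from $P_K$, and that $\bG_{K'}$ be the pushout $\bG_K*_{G_K}G_{K'}$.

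We say that $(K,\Sigma)$ \emph{lies over} $(G,\bG,\phi,g)$ if we are given morphisms $u:G_K\to G$ and $\bar u:\bG_K\to\bG$ with $\bar u\phi_K=\phi u$. If $u$ extends to the group $G_{K'}$ of a modification, then $K'$ lies over the same data, by the pushout property.

We begin with three operations on marked knots.

\begin{lemma}\label{L: vertex}
Let $v\in\Sigma$, and let $L_v\to A$ be a morphism to a Kervaire pair. There is a modification with $G_{K'}=G_K*_{L_v}A$ that leaves the local type of the embedding unchanged away from $v$.
\end{lemma}
\begin{proof}
Take a small cone neighborhood of $v$, with base $(S^{n-1},K_v,\Sigma_v)$. Apply Proposition \ref{P: plus} to $K_v$, whose exterior we call $C^v$. Replace the cone by the ball made from $(N(K_v)\times I)\cup W$ by coning off its upper boundary. This ball contains the disk $(K_v\times I)\cup c(K_v\times 1)$ and the corresponding copy of the cone on $\Sigma_v$. A neighborhood of the knot is unchanged away from $v$.

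The new exterior is homotopy equivalent to $C\cup_{C^v}W$, so its group is $\bG_K*_{L_v}A$. The new boundary knot exterior is obtained, up to homotopy, by replacing the piece $C^v$ of $X$ with $C'$; the part of the boundary along which this piece is attached stays the same. Since $\pi_1(C')\cong\pi_1(W)$, it has the same group as $X\cup_{C^v}W$, namely $G_K*_{L_v}A$. The push-off of $F$ moves only through the product $N(K_v)\times I$, so the maps from $P_K$ agree.
\end{proof}

\begin{lemma}\label{L: tie}
Triangulate $(S^n,K,\Sigma)$. Choose some maximal simplices $\sigma$ of $\Sigma$, of positive dimension, along whose interiors $K$ is locally-flat. For each one choose a classical knot $J_\sigma$, with group $B_\sigma$. There is a modification with
\[G_{K'}=G_K\vee\bigvee_\sigma B_\sigma\]
in which the local group at a vertex $v$ becomes $L_v\vee\bigvee_{\sigma\ni v}B_\sigma$. The copies of $B_\sigma$ correspond when basepoints are carried along $\sigma$. If $J_\sigma$ is nontrivial, then $K'$ is singular along $\sigma$. The local type is unchanged off the chosen simplices.
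\end{lemma}
\begin{proof}
In the barycentric subdivision, the stars of the barycenters $\hat\sigma$ have disjoint interiors. So we may treat one $\sigma$, of dimension $d$. Its star is $\bd\sigma*D$, where $D$ is the dual cell, of dimension $n-d\geq 4$. The star meets $\Sigma$ in $\sigma$, and it meets $K$ in $\bd\sigma*D_0$, where $(D,D_0)$ is an unknotted ball pair.

Let $J^\circ\subset D^3$ be the knotted arc obtained from $J_\sigma$. Cone off the boundary of $(D^3,J^\circ)\times D^{n-d-3}$, and delete a small unknotted ball pair. We can identify the result with a pair $(D,\delta)$, where the disk $\delta$ agrees with $D_0$ near $\bd D$ and is locally-flat away from $\hat\sigma$. Then $\pi_1(D-\delta)=B_\sigma$. For a small cone neighborhood $D_\epsilon$ of $\hat\sigma$, the map $\pi_1(D_\epsilon-\delta)\to B_\sigma$ is onto. Replace $\bd\sigma*D_0$ by $\bd\sigma*\delta$, using a homeomorphism $D_0\cong\delta$ that fixes the boundary and $\hat\sigma$.

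Away from $\bd\sigma$, the join is the product of $D$ with the interior of $\sigma$. So the new knot is locally-flat at points of the star outside $\sigma$. The local group at an interior point of $\sigma$ is $\pi_1(D_\epsilon-\delta)$, which is nonabelian if $J_\sigma$ is nontrivial. The effect on the knot complement, and on the link complement of each vertex of $\sigma$, is to attach $D-\delta$ along a meridian, up to homotopy.

In $N-K$, a piece homotopy equivalent to $\sigma\times S^1$, attached along $\bd\sigma\times S^1$, is replaced by
\[\mc B=\big(\bd\sigma\times(D-\delta)\big)\cup\big(\sigma\times(D_\epsilon-\delta)\big).\]
The meridians along an arc of $\delta$ from $\bd D$ into $D_\epsilon$ give a copy of $\sigma\times S^1$ in $\mc B$. So, up to homotopy, we have attached $\mc B$ to the old space along $\sigma\times S^1$. Van Kampen's theorem and the surjectivity above give $\pi_1(\mc B)=B_\sigma$ in each of the cases $d=1$, $d=2$, and $d\geq 3$. Finally, the push-off of the part of $F$ inside the star is connected and has trivial image in $\pi_1(\mc B)$. So the maps from $P_K$ agree.
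\end{proof}

\begin{lemma}\label{L: enlarge}
Let $\Sigma\subset\Sigma'$ be two markings of $K$, and let $V'$ be a regular neighborhood of $\Sigma'$ in $K$. If $P_K\to\pi_1(V'-\Sigma)$ is onto, then the boundary knot group of $(K,\Sigma')$ is the quotient of that of $(K,\Sigma)$ by the normal closure of the image of the kernel of this map.
\end{lemma}
\begin{proof}
Off $\Sigma$, the knot is locally-flat with trivial normal bundle. So the new boundary knot exterior is homotopy equivalent to $X\cup_{F\times S^1}((V'-\Sigma)\times S^1)$.
\end{proof}

Now let $\Gamma\subset\Sigma$ be a connected graph whose edges are maximal simplices of $\Sigma$ with locally-flat interiors. Choose a basepoint in $F$ near each vertex, and a path in $F$ along each edge. A maximal tree then determines morphisms $i_v:L_v\to G_K$. Each remaining edge determines an element $t\in P_K$.

\begin{proposition}\label{P: graph}
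Let $A$ be a Kervaire pair with morphisms $\kappa_v:L_v\to A$. For each edge $t$ outside the tree, let $\alpha_t,\beta_t:A_t\to A$ be morphisms from a Kervaire pair. There is a modification for which $G_{K'}$ is the quotient of $G_K*A$ by the relations
\[i_v(x)=\kappa_v(x)\quad(x\in L_v),\qquad t\alpha_t(y)t^{-1}=\beta_t(y)\quad(y\in A_t).\]
\end{proposition}
\begin{proof}
Use Lemma \ref{L: JL}, with $l=1$, to choose a classical knot for each edge. Its group should map onto $A$ for an edge of the tree, and onto $A_t$ for the edge $t$. Apply Lemma \ref{L: tie} to these knots.

At each vertex $v$, map the new local group to $A$ as follows. On $L_v$ use $\kappa_v$. On the group of a tree edge use the chosen surjection. On the group of the edge $t$ use the chosen surjection followed by $\alpha_t$ at one end and by $\beta_t$ at the other. Apply Lemma \ref{L: vertex} at every vertex.

This adjoins a copy of $A$ for each vertex and identifies the edge groups with their images. The tree edges identify all the copies of $A$, and the other edges give the stated relations.
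\end{proof}

\begin{proposition}\label{P: finish}
Suppose that $(K,\Sigma)$ lies over $(G,\bG,\phi,g)$, that $u$ is an isomorphism, that $(\bG,\phi(g))$ is a Kervaire pair, and that $\dim\Sigma>0$. Then the data are realized by a knot with singular set exactly $\Sigma$.
\end{proposition}
\begin{proof}
In a triangulation, the interior of each maximal simplex of $\Sigma$ is either entirely singular or entirely locally-flat. Apply Lemma \ref{L: tie}, with the trefoil, to all those of the second kind. Then apply Lemma \ref{L: vertex} at each vertex, to the retraction $L_v\vee\bigvee B_\sigma\to L_v$ that abelianizes each $B_\sigma$.

The second step restores both groups. The singular set is now contained in $\Sigma$, is closed, and contains the interior of every maximal simplex. So it equals $\Sigma$.

Finally, apply Proposition \ref{P: plus} to $\bar u$. This leaves a neighborhood of the knot unchanged. It replaces the knot group by $\bG$ and the homomorphism $\phi_K$ by $\bar u\phi_K=\phi u$.
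\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T: fixed}]
If $\Sigma$ is a point, then $(G,g)$ is a Kervaire pair. The result then follows by coning off the disk knots of \cite[Theorem 3.2 and Proposition 3.5]{Fr}.

Otherwise, let $K$ be the unknot, marked by the $1$-skeleton $\Gamma$ of $\Sigma$. Then $P_K=\pi_1(\Gamma)$, $G_K=\pi_1(\Gamma)\times\Z$, and $\bG_K=\Z$. By condition (3), the surjection $\pi_1(\Gamma)\to\pi$ makes this marked knot lie over the given data.

The edges outside a maximal tree give a family $\mc T$ of generators of $\pi$. Apply Lemma \ref{L: diagram} with $E=H$, $P=\pi$, and $m=0$, to get a diagram $\mc D$ with $G(\mc D)=G$. All local groups of $K$ are $\Z$. Proposition \ref{P: graph} thus gives a modification, still lying over the data, whose boundary knot group is the quotient of $A*\pi_1(\Gamma)$ by the relations $t\alpha_t(y)t^{-1}=\beta_t(y)$.

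Now enlarge the marking from $\Gamma$ to $\Sigma$. Since $\Gamma$ has codimension at least $3$ in $K$, we have $\pi_1(V'-\Gamma)=\pi$. By Lemma \ref{L: enlarge}, the boundary knot group becomes $G(\mc D)=G$. Proposition \ref{P: finish} completes the proof.
\end{proof}

In Theorem \ref{T: main} the quotient $G/H$ need not lift to $G$. We account for this by singularities of dimension $n-4$, whose link knots are classical knots with prescribed longitudes.

\begin{proof}[Proof of sufficiency in Theorem \ref{T: main}]
\emph{Step 1: a presentation of $G$.} By Lemma \ref{L: pairs}(3), the conjugation action of $\rho(P)$ on $(H,g)$ lifts to an action of $P$ on $(E,e)$. By (3a), $\theta$ and $\rho$ define a surjection $E\rtimes P\to G$.

We claim that $E\rtimes P$ is finitely generated. Since $G$ is finitely generated, there is a Kervaire pair mapping to $E$ whose image in $G$, together with $\rho(P)$, generates $G$. Let $E_0\subset E$ be generated by the $P$-translates of its image in $E$. Then $\theta(E_0)$ is normal in $G$ and contains $g$, so it equals $H$. Thus $E=E_0\ker\theta$. So $E_0$ is normal in $E$ and contains $e$, which gives $E_0=E$ and proves the claim.

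As $G$ is finitely presented, it follows that
\[G=(E\rtimes P)/\nc{\ell_j^{-1}\lambda_j:1\leq j\leq m}\]
for some $m\geq 1$ and some $\ell_j\in E$ and $\lambda_j\in P$ with $\theta(\ell_j)=\rho(\lambda_j)$. The $\lambda_j$ normally generate $\rho^{-1}(H)$. By (3b), the $\iota(\lambda_j)$ normally generate $Q$.

By (3a), $\ell_j$ commutes with $e$. Also $\phi\theta(\ell_j)=\psi\iota(\lambda_j)\in[\bG,\bG]$, and $\phi\theta$ is an isomorphism on $H_1$, so $\ell_j\in[E,E]$. Factor the morphism $\Z^2\to E$ given by $e$ and $\ell_j$ through a Kervaire pair, and apply Lemma \ref{L: JL}. We obtain a classical knot $J_j$, with group $B_j$ and longitude $l_j$, and a morphism $B_j\to E$ that takes $l_j$ to $\ell_j$.

\medskip
\emph{Step 2: replacing $Q$ by a Wirtinger group.} Choose a presentation $Q=\langle\mc X\mid r_1,\dots,r_k\rangle$ with $\mc X$ finite, such that $\mc X$ contains distinct symbols $x_j$ representing the $\iota(\lambda_j)$, and each other $x\in\mc X$ represents a conjugate $w_xx_{j(x)}w_x^{-1}$. Here $w_x$ is a word in $\mc X$. Define
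\begin{equation}\label{E: wirt}
\tilde Q=\langle\mc X\mid x=w_xx_{j(x)}w_x^{-1}\ \ (x\neq x_1,\dots,x_m),\quad x=r_ixr_i^{-1}\ \ (\text{all }x,i)\rangle.
\end{equation}
This is a central extension of $Q$ by the subgroup $Z$ generated by the $r_i$. Its pullback $\tilde P=P\times_Q\tilde Q$ is a central extension of $P$ by $Z$, so it is finitely presented. Put $\tilde\lambda_j=(\lambda_j,x_j)\in\tilde P$, and let $\tilde P$ act on $E$ through $P$. We claim that
\begin{equation}\label{E: tilde}
G=(E\rtimes\tilde P)/\mc N,\qquad\text{where }\mc N=\nc{\ell_j^{-1}\tilde\lambda_j}.
\end{equation}

Put $Z_0=Z\cap\mc N$ and $\hat Z=Z/Z_0$. The groups
\[\hat G=(E\rtimes\tilde P)/\mc N,\qquad \hat Q=\tilde Q/Z_0,\qquad \hat P=\tilde P/Z_0\]
are central extensions of $G$, $Q$, and $P$ by $\hat Z$. Both $\hat G$ and $\hat Q$ pull back over $P\times\Z$ to $\hat P\times\Z$. Here the generator of $\Z$ maps to $e$ in $\hat G$ and to $1$ in $\hat Q$. By (3c) and the universal coefficient theorem, the map
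\[H^i(G;\hat Z)\oplus H^i(Q;\hat Z)\to H^i(P\times\Z;\hat Z)\]
is bijective for $i=1$ and injective for $i=2$.

The case $i=2$ shows that both extensions split. So there are retractions $\eta_G:\hat G\to\hat Z$ and $\eta_Q:\hat Q\to\hat Z$. The case $i=1$ lets us adjust them to agree on $\hat P\times\Z$. Then $\eta_G(e)=0$, so $\eta_G$ vanishes on the image of $E$. Hence
\[\eta_Q(x_j)=\eta_G(\tilde\lambda_j)=\eta_G(\ell_j)=0.\]
The $x_j$ normally generate $\tilde Q$, so $\eta_Q=0$. Therefore $\hat Z=0$, which proves \eqref{E: tilde}.

\medskip
\emph{Step 3: a knot with the right longitudes.} Take a trivial disk in $D^4$ for each $x\in\mc X$. For each relation $x'=wxw^{-1}$ of \eqref{E: wirt}, join the corresponding disks by a band that respects their orientations and whose core reads $w$. This is the usual ribbon construction. It gives a properly embedded oriented surface $R\subset D^4$ whose exterior $U_0$ has group $\tilde Q$.

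The components of $R$ are surfaces $R_1,\dots,R_m$, with meridians $x_1,\dots,x_m$. The group $\pi_1(R_j)$ is free on loops through the bands for relations of the second kind. A push-off of such a loop represents some $r_i^{\pm1}$ times a power of $x_j$. We choose the framing of $R_j$ along these bands so that the powers vanish. Then the push-off maps $\pi_1(R_j)$ into $Z$.

Identify $S^1\times D^2$ with a tubular neighborhood of $J_j\subset\bd D^4$ by the preferred framing. Gluing along the sets $R_j\times S^1\times D^2$, form
\[M=(U_0\times D^2)\cup\bigcup_j(R_j\times D^4)\quad\supset\quad\Delta=(U_0\times 0)\cup\bigcup_j(R_j\times cJ_j).\]
The cone $cJ_j$ is a disk, so $\Delta\cong D^4$. The disk $\Delta$ is properly embedded in the $6$-manifold $M$, and its inclusion is a homotopy equivalence. So $M$ is contractible.

We use the following fact. If a complex $Y$ is connected, $Y_0\subset Y$ is a nonempty subcomplex, and $q\geq 2$, then
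\[\pi_1\big((Y\times S^{q-1})\cup(Y_0\times D^q)\big)\cong\pi_1(Y).\]
Indeed, up to homotopy $Y\times D^q$ is obtained from this subspace by attaching cells of dimension at least $q+1$.

Take $q=n-5\geq 2$. Then $\bd(M\times D^q)$ is a simply-connected homology sphere, so it is $S^n$. It contains the knot $K=\bd(\Delta\times D^q)$. This knot is locally-flat off the connected manifolds $S_j=\bd(R_j\times D^q)$, and it has the form $S_j\times(D^4,cJ_j)$ near them. The same fact gives
\[\pi_1(S_j)=\pi_1(R_j),\qquad \pi_1\Big(K-\bigcup_j S_j\Big)=\tilde Q,\qquad \pi_1(S^n-K)=\pi_1(M-\Delta).\]

The last group is $\tilde Q\times\Z$ amalgamated with the groups $\pi_1(R_j)\times B_j$ over $\pi_1(R_j)\times\Z^2$, with $x_j$ identified with $l_j$. Define a morphism $\bar u$ from it to $\bG$ as follows. On $\tilde Q$ use $\tilde Q\to Q\to\bG$, and send the generator of $\Z$ to $\phi(g)$. On $\pi_1(R_j)$ use the trivial map, and on $B_j$ use $B_j\to E\to G\to\bG$. These maps agree on the amalgamated subgroups, because $Z$ dies in $Q$ and $\psi\iota(\lambda_j)=\phi\theta(\ell_j)$. Since $\psi(Q)\subset[\bG,\bG]$, the product framing used here is the one with linking number zero.

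\medskip
\emph{Step 4: the marking.} Let $\mc T$ be a finite generating set of $\tilde P$. Choose a basepoint $v\in K-\bigcup S_j$. Join it to each $S_j$ by an arc that gives the basing used in Step 3. For each $t\in\mc T$, add a loop at $v$ that represents the image of $t$ in $\tilde Q$. By general position these arcs and loops form an embedded graph $\Gamma$, which meets $\bigcup S_j$ only at the ends of the arcs. Mark $K$ by $\Sigma=\Gamma\cup\bigcup S_j$.

Writing $\mathbb F$ for the free group on $\mc T$, we have
\begin{align*}
P_K&=\mathbb F*(\pi_1(S_1)\times\Z)*\cdots*(\pi_1(S_m)\times\Z),\\
G_K&=(\mathbb F\times\Z)\vee\bigvee_j(\pi_1(S_j)\times B_j).
\end{align*}
The map $P_K\to G_K$ sends the generator of the $j$th factor $\Z$ to $l_j$.

Define a surjection $\chi:P_K\to\tilde P$ by sending $t$ to $t$, the generator of the $j$th factor $\Z$ to $\tilde\lambda_j$, and $\pi_1(S_j)$ into the central subgroup $Z$ by the push-off. The composite of $\chi$ with $\tilde P\to\tilde Q$ is the map $P_K\to\pi_1(K-\Sigma)=\tilde Q$ induced by inclusion.

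Define a morphism $u:G_K\to G$ by sending $t$ to its image in $G$, killing $\pi_1(S_j)$, and using $B_j\to E\to G$. Then $\bar u\phi_K=\phi u$, as one checks on these generators. So $(K,\Sigma)$ lies over the given data.

Apply Lemma \ref{L: diagram} to \eqref{E: tilde}, to get a diagram $\mc D$ for $\tilde P$ with $G(\mc D)=G$. The local group at the end of the $j$th arc is $B_j$. At the other vertices of $\Gamma$ it is $\Z$. Apply Proposition \ref{P: graph} with the morphisms of $\mc D$. The map $A\to G$ extends $u$, so the modified knot still lies over the data.

The kernel of $\chi$ is normally generated by finitely many loops in $F$, and these are null-homotopic in $U$. Since $\dim U=n-2\geq 5$, they can be chosen to bound disjoint properly embedded disks in $U$. Let $V'$ be a regular neighborhood of the union of $V$ and these disks. Following the boundaries of the disks down the collapse of $V$ to $\Sigma$, we see that $V'$ collapses to a polyhedron $\Sigma'$ made from $\Sigma$ by adding cells of dimension at most $2$. So $\Sigma'$ is a marking with regular neighborhood $V'$, and $\pi_1(V'-\Sigma)=\tilde P$.

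By Lemma \ref{L: enlarge}, the boundary knot group for $\Sigma'$ is generated by $A$ and $\tilde P$. Its relations are those of $G(\mc D)$, together with the relations saying that the image of $\pi_1(S_j)$ commutes with $\kappa_j(B_j)$. These last relations already hold in $G(\mc D)=G$, because $Z$ maps trivially to $G$. So $u$ induces an isomorphism from this group to $G$. Proposition \ref{P: finish} now gives a knot with singular set $\Sigma'$ that realizes $(G,\bG,\phi,g)$.
\end{proof}

\end{document}
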